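\documentclass{iopart}
\usepackage{iopams}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hc}{\mathrm{h.c.}}
\begin{document}

\title[]{Generation of W States and of All Symmetry-Allowed States in a Kerr
Nonlinear Coupler with One Classical Pump}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which states a lossless coupler of $N$ Kerr oscillators can generate from
the vacuum under a single classical pump. For every connected coupler with nonzero Kerr
constants they are, to any accuracy, exactly the states left invariant by the symmetries
of the pumped coupler. The corresponding statement holds for unitary operations. Either
the duration or the pump amplitude may be as small as desired. In particular, one pump on
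one oscillator of a three-mode coupler produces the W and GHZ states, and it produces
every three-qubit state if the other two oscillators differ. The proof works in the full
Fock space and uses no truncation approximation.
\end{abstract}

\nosections

Entanglement shared among several parties is a basic resource of quantum information
processing. Already for three qubits it comes in two forms that local operations and
classical communication cannot interconvert \cite{Dur}. They are represented by the
Greenberger--Horne--Zeilinger state
\begin{eqnarray}
\ket{GHZ}=\frac{1}{\sqrt2}\left(\ket{000}+\ket{111}\right)
\end{eqnarray}
and by the W state
\begin{eqnarray}
\ket{W}=\frac{1}{\sqrt3}\left(\ket{001}+\ket{010}+\ket{100}\right),
\end{eqnarray}
which stays entangled when one qubit is lost.

It is attractive to obtain such states from classical light in a fixed device. Said,
Wahiddin and Umarov \cite{Said} proposed three mutually coupled Kerr cavities for this
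purpose. Their W state evolves from a single photon that has to be supplied beforehand.
With three equal pumps, and with Kerr constants much larger than the coupling, they also
obtained a one-parameter family of symmetric three-qubit states from the vacuum. Kalaga
et al.\ \cite{Kalaga} found several types of tripartite entanglement in a chain of three
Kerr oscillators with two pumps. Bostelmann et al.\ \cite{Bostelmann} computed W-state
fidelities of 0.95 for three and four pumped cavities containing two-level emitters.

In this paper we find everything that a pumped Kerr coupler can generate. The number of
oscillators, the coupling pattern and the strength of the nonlinearity are arbitrary,
and only the envelope of one pump has to be controlled. We show that the symmetries of
the device are the only restriction.

The scheme of \cite{Said} belongs to the family of nonlinear quantum scissors
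\cite{LT,LM}, in which a strong nonlinearity keeps the field in the lowest Fock levels.
Lingenfelter, Roberts and Clerk \cite{Ling} showed that a large displacement and a
two-photon drive give a photon blockade at arbitrarily weak nonlinearity. For one mode,
Yuan et al.\ \cite{Yuan} extended this to fast universal control and replaced the
two-photon drive by a modulated linear one. For networks, Bliss and Burgarth \cite{Bliss}
obtained controllability of an oscillator chain, with no bound on the time, from
nonlinear controls at one end. Heinze and Keyl \cite{Heinze} proved controllability of
coupled cavities containing atoms. Hu et al.\ \cite{Hu} conjectured that graph
automorphisms are the only obstruction to universality in globally controlled qubit
networks, and Gargiulo et al.\ \cite{Gargiulo} gave counterexamples. Our result shows that
the analogous statement is true for Kerr oscillators, with fixed couplings and one
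linear pump.

Several of our tools are borrowed. Small-time reachable operators, and the use of
squeezing to speed up a drift, follow Beauchard and Pozzoli \cite{BP}; see also
\cite{Arenz}. Control directions are enlarged in the manner of Agrachev and Sarychev
\cite{AS}. Cubic Hamiltonians were derived from the Kerr effect in \cite{Yana}, higher
polynomials from cubic ones in \cite{LB}, and finite matrices from polynomials in
\cite{Arzani}. Recurrence was used to reverse time in \cite{Bliss,Heinze}. Random labels
are a standard way of breaking symmetry in classical distributed computing \cite{Itai}.

The system consists of $N$ oscillators with annihilation operators $a_j$. We set
$\hbar=1$ and, as in \cite{Said}, neglect damping. The Hamiltonian is
\begin{eqnarray}
H(t)=H_0+\sum_{r=1}^{R}L\bigl(f_r(t)v_r\bigr),\qquad
L(u)=\sum_j\bigl(u_ja_j^\dag+\bar u_ja_j\bigr),\label{H}\\
H_0=\sum_j\frac{\chi_j}{2}a_j^{\dag2}a_j^2+\sum_{j,k}J_{jk}a_j^\dag a_k .\label{H0}
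\end{eqnarray}
The Kerr constants $\chi_j$ are real and nonzero. The Hermitian matrix $J$ contains the
detunings and the couplings, and the graph with edges $J_{jk}\ne0$ is connected. The pump
profiles $v_r\in\mathbb{C}^N$ are fixed and not all zero. The only controls are the
piecewise constant complex envelopes $f_r$. The case of main interest is $R=1$.

Let $\cD$ be the finite span of the Fock states and $\cS\supset\cD$ the Schwartz space.
For constant envelopes, $H$ is essentially self-adjoint on $\cD$, and hence on $\cS$.
Indeed, let $H^*\psi=\pm i\psi$ and let $\psi_n$ be the $n$-photon part of $\psi$. Since
$H_0$ conserves the photon number,
$\sum_{m\le n}\|\psi_m\|^2\le C\sqrt{n+1}\,\|\psi_n\|\|\psi_{n+1}\|$. The products
$\|\psi_n\|\|\psi_{n+1}\|$ are summable, so the right side has lower limit zero and
$\psi=0$. The propagators of (\ref{H}) are therefore well defined.

A \emph{symmetry} is a permutation matrix with phases, $g$, that commutes with $J$ and
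with $\mathrm{diag}(\chi_j)$ and fixes every $v_r$. It acts on Fock space by the unitary
$\hat g$ that fixes the vacuum and sends $L(u)$ to $L(gu)$. The symmetries form a group
$G$. A diagonal symmetry is a scalar by connectivity, and so equals $1$. Thus a symmetry
is determined by its permutation, and $G$ is finite.

\medskip\noindent\textbf{Theorem.} \emph{For a unitary $U$ on the $N$-mode Fock space
the following are equivalent.}

(i) \emph{$U$ commutes with $\hat g$ for every $g\in G$.}

(ii) \emph{For every $T>0$, $U$ is a strong limit of propagators of duration at most $T$.}

(iii) \emph{For every $b>0$, $U$ is a strong limit of propagators with all $|f_r|\le b$.}

\medskip\noindent
Strong convergence means arbitrary accuracy on any finite set of input states. Since
$\hat g$ commutes with $H(t)$, both (ii) and (iii) imply (i). We prove that (i) implies
(ii) in four steps. Strong pumping first gives control of certain groups of oscillators.
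High Fock levels then amplify their couplings. These tools suffice when each oscillator
has its own pump. Finally, labels stored in the oscillators reduce every coupler to that
case. Statement (iii) will follow from (ii).

The reduction requires us to treat several couplers at once. A \emph{bank} $\Omega$ is a
finite family of couplers of the above kind, with the same $N$ and $R$, driven by the same
envelopes. Its Hilbert space is the direct sum of their Fock spaces. A \emph{site} is a
pair $s=(\omega,j)$. For a one-mode operator $X$, we let $X_s$ act as $X$ on oscillator
$j$ of the member $\omega$, and as zero on the other members. With $J$ block diagonal and
vectors indexed by sites, (\ref{H}) and (\ref{H0}) keep their form. An \emph{isomorphism}
from $\omega$ to $\omega'$ is a permutation matrix with phases, $g$, that carries $J$,
$\chi$ and all $v_r$ of $\omega$ to those of $\omega'$. A unitary
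$U=\bigoplus_\omega U_\omega$ is \emph{compatible} if $\hat gU_\omega=U_{\omega'}\hat g$
for every isomorphism, including those with $\omega'=\omega$.

Let $\cR_\tau$ be the strong closure, within the unitary group, of the propagators of
duration at most $\tau$. Then $\cR_\tau\cR_{\tau'}\subset\cR_{\tau+\tau'}$, and
$\cR=\bigcap_{\tau>0}\cR_\tau$ is a closed semigroup. We shall show for every bank that
\begin{eqnarray}
\mbox{every compatible unitary belongs to }\cR.\label{goal}
\end{eqnarray}
For a bank with one member this says that (i) implies (ii).

We need a way to account for the time spent in simulating a Hamiltonian. Let $\cX$ be
$\cS$ or $\cD$, and let $B:\cX\to\cX$ be symmetric. We say that $B$ has \emph{cost}
$\tau$ if, for every finite $F\subset\cX$, every $\eta>0$ and all sufficiently small
$t>0$, some $U\in\cR_{(\tau+\eta)t}$ satisfies
\begin{eqnarray}
\|U\psi-\psi+itB\psi\|\le\eta t\qquad(\psi\in F).\label{cost}
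\end{eqnarray}
Thus (\ref{H}) with any constant envelopes has cost 1. We call $B$ \emph{free} if it has
cost 0, and \emph{reversible} if both $B$ and $-B$ are free. Four rules will be used.

(a) Costs add under sums and scale under positive multiples. For a sum, use the product
$U_1U_2$ and include $B_2F$ in the test set of $B_1$. If for every $F$ and $\eta$ some
operator of cost $\tau+\eta$ is within $\eta$ of $B$ on $F$, then $B$ has cost $\tau$. If
$W,W^\dag\in\cR$ and $W\cX=\cX$, then $W^\dag BW$ has the cost of $B$. These two facts
are immediate from (\ref{cost}). In particular, the reversible operators form a real
vector space that is closed under pointwise limits.

(b) If $B$ has cost $\tau$ and is essentially self-adjoint on $\cX$, then
$e^{-itB}\in\cR_{\tau t+\eta}$ for all $t\ge0$ and $\eta>0$. We use Chernoff's theorem
\cite{Chernoff}: if $U(t)$ are contractions with $U(0)=1$, and
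$(U(t)\psi-\psi)/t\to-iB\psi$ on a core of the self-adjoint operator $B$, then
$U(t/n)^n\to e^{-itB}$ strongly. The graph of $B$ is separable, so a countable subset of
$\cX$ spans a core. A diagonal choice in (\ref{cost}) gives such a family with
$U(t)\in\cR_{(\tau+o(1))t}$, and the claim follows.

(c) A free, essentially self-adjoint $B$ with an orthonormal eigenbasis is reversible.
By simultaneous Diophantine approximation there are $t_n\to\infty$ with $e^{-it_nB}\to1$
strongly. Hence $e^{itB}=\lim e^{-i(t_n-t)B}\in\cR$.

(d) If $A$ and $B$ are reversible, so is $i[A,B]$, in each of two cases. In the first,
$\cX=\cS$, $B$ is a polynomial, and $A$ either has degree at most two or is a polynomial
in the quadratures $x_s$ alone; here $a=(x+ip)/\sqrt2$. In the second, $\cX=\cD$ and
$A,B$ belong to the algebra $\mathcal A$ generated by the projectors onto members and the
operators $X_s$ with $X$ a finite matrix in the Fock basis. In both cases
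$e^{i\lambda A}$ preserves $\cX$ and lies in $\cR$ by (b). So
$e^{i\lambda A}Be^{-i\lambda A}$ is reversible, and so is its derivative at $\lambda=0$.

\medskip
In the first step we find the local operations that the pumps provide, working on $\cS$.
Let $V$ be the set of vectors $u$ such that $L(zu)$ is free for every $z\in\mathbb C$. It
is a complex vector space. It contains each $v_r$, because
$\lambda^{-1}H_0+L(zv_r)$ has cost $\lambda^{-1}$. For $u\in V$ the displacement
$a_s\to a_s+\lambda u_s1_s$ and its inverse lie in $\cR$. They turn $H_0$ into the
following operator of cost 1:
\begin{eqnarray}
\lambda^4c_4+\lambda^3L(\chi|u|^2u)+\lambda^2\bigl(Q(u)+c_2\bigr)
+\lambda\bigl(C(u)+L(Ju)\bigr)+H_0,\label{disp}\\
Q(u)=\sum_s\chi_s\Bigl(\frac{u_s^2}{2}a_s^{\dag2}+\frac{\bar u_s^2}{2}a_s^2
+2|u_s|^2a_s^\dag a_s\Bigr),\nonumber\\
C(u)=\sum_s\chi_s\bigl(u_sa_s^{\dag2}a_s+\bar u_sa_s^\dag a_s^2\bigr).\nonumber
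\end{eqnarray}
Products of vectors are taken componentwise. The terms $c_4$ and $c_2$ are real scalars
in each member, and they do not change when $u$ is multiplied by a phase.

Dividing by the highest power of $\lambda$ and letting $\lambda\to\infty$ shows that the
leading coefficient is free. Once it is known to be reversible, it can be subtracted and
the argument repeated. The coefficient $c_4$ is reversible by (c). Next,
$L(\chi|u|^2u)$ is free for every $u\in V$. Replacing $u$ by $zu$ shows that
$\chi|u|^2u\in V$. Hence $Q(u)+c_2$ is free.

Polarization gives $\chi u\bar u'u''\in V$ for all $u,u',u''\in V$. Call a site
\emph{lit} if some vector of $V$ is nonzero there, and \emph{dark} otherwise. Let $Z$ and
$Y$ be the sets of lit and dark sites. Divide $Z$ into \emph{cells}, two sites being in
the same cell when all the functions $\chi u\bar u'$ with $u,u'\in V$ agree on them.
Polynomials in these functions preserve $V$ and separate the cells. So $V$ is the direct
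sum of its parts supported on single cells.

If $u\ne0$ and $u'$ belong to the part on a cell $c$, then $\chi|u|^2$ and
$\chi u'\bar u$ are constant on $c$, and the first constant is nonzero. Hence $u'$ is a
multiple of $u$, and the part is one-dimensional. After a change of the phases of the
$a_s$, it is spanned by a vector $u$ with
\begin{eqnarray}
u_s>0,\qquad\chi_su_s^2=\kappa\ne0\qquad(s\in c).\label{cell}
\end{eqnarray}

Fix such a cell. Until (\ref{R1}), sums run over $s\in c$. For $z\neq0$, up to a phase
rotation and scalars, $Q(zu)$ is a sum of oscillators $\kappa|z|^2(3x_s^2+p_s^2)/2$. So
$Q(zu)+|z|^2c_2$ is reversible by (c). The difference between $z$ and $iz$ shows that
$\sum(z^2a_s^{\dag2}+\hc)$ is reversible. A commutator then gives
$\sum(x_s^2+p_s^2)$. We can therefore rotate and squeeze all sites of $c$ by a common
amount.

We may now subtract the $\lambda^2$ term of (\ref{disp}) and find that
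\begin{eqnarray}
C(zu)+L(zJu)\ \mbox{ is free for every }z\in\mathbb C.\label{cubic}
\end{eqnarray}
Take $z=\pm1$, apply the squeezing $x_s\to\mu x_s$, $p_s\to p_s/\mu$ on $c$, divide by
$\mu^3$ and let $\mu\to\infty$. By (\ref{cell}) the limit is a nonzero multiple of
$\pm P_3$, where
\begin{eqnarray}
P_k=\sum u_s^{2-k}x_s^k .
\end{eqnarray}
Thus $P_1$, $P_2$ and $P_3$ are reversible. Since
$i[P_k,i[P_3,\sum p_s^2]]=6kP_{k+1}$, all $P_k$ with $k\ge1$ are reversible. The powers
$(x\cos\theta+p\sin\theta)^k$ span the Weyl-ordered homogeneous polynomials of degree
$k$. Rotations therefore give $\sum u_s^{2-k}q_s$ for every real polynomial $q$ of this
kind.

Let $(x^2p^3)_{\rm W}$ denote the Weyl-ordered monomial. The commutation relations give
\begin{eqnarray}
i[x^3,p^4]=-12\,(x^2p^3)_{\rm W}+6p .
\end{eqnarray}
Apply this to $i[P_3,\sum u_s^{-2}p_s^4]$ and subtract the term of degree five, which is
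already reversible. What remains is $6\sum u_s^{-3}p_s$. After rotations we conclude that
the vector with entries $u_s^{-3}$ on $c$ lies in $V$. It must be proportional to $u$, so
$u$ is constant on $c$. We normalize it to 1, and (\ref{cell}) shows that $\chi_s$ is
constant on $c$ as well.

Including $\sum1_s=i[\sum p_s,\sum x_s]$, we have shown that $\sum X_s$ is reversible for
every Hermitian polynomial $X$ in $a$ and $a^\dag$. In particular $C(zu)$ can be
subtracted in (\ref{cubic}). Doing so for every cell gives
\begin{eqnarray}
JV\subset V.\label{JV}
\end{eqnarray}

From now on we work on $\cD$. Let $q_M$ be a real polynomial with $q_M(0)=1$ and
$q_M(1)=\dots=q_M(M)=0$. Then $a^{\dag m}q_M(a^\dag a)a^n/\sqrt{m!\,n!}$ agrees with
$\kb{m}{n}$ on the levels up to $M$. By (a),
\begin{eqnarray}
\sum_{s\in c}X_s\ \mbox{ is reversible for every Hermitian finite matrix }X.\label{R1}
\end{eqnarray}
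Hence any unitary that changes only finitely many levels can be applied to all sites of
a cell, and this operation and its inverse lie in $\cR$.

\medskip
In the second step we isolate the couplings. Let $H_Y$ be the part of $H_0$ that involves
only dark sites. We claim that $H_Y$ has cost 1 and that the following operators are
reversible:
\begin{eqnarray}
\sum_{s\in Z}J_{ss}X_s,\label{R2}\\
z\sum_{s\ne s'\in Z}J_{ss'}\kb{m'}{m}_s\kb{n'}{n}_{s'}+\hc,\label{R3}\\
z\sum_{s\in Y,\,s'\in Z}J_{ss'}a_s^\dag\kb{m'}{m}_{s'}+\hc\label{R4}
\end{eqnarray}
Here $X$ is any Hermitian finite matrix, $z\in\mathbb C$, and $m,m',n,n'$ are any
distinct levels.

The Kerr terms of the lit sites are reversible. Removing them from $H_0$ leaves an
operator $K$ of cost 1. Fix integers $0\le d\le M$ and $\lambda\ge2M+2$, and put
\begin{eqnarray}
\iota(m)=\lambda+m\quad(m\le d),\qquad\iota(m)=2m\quad(d<m\le M).
\end{eqnarray}
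For a finite projector $P$, average $K$ over conjugation by
$\exp(i\theta\sum_{s\in Z}P_s)$ with $\theta=0,\pm2\pi/3$. This preserves the cost, and
keeps only the terms that conserve the number of lit sites in the range of $P$. Do it for
the window of levels $\lambda,\dots,\lambda+d$, and for each single level $2m$ with
$d<m\le M$. Then conjugate, on all lit sites, by a finite permutation of levels that
extends $\iota$.

Consider a vector whose lit sites have levels at most $M$. After the permutation, no lit
site occupies a level adjacent to the window or to one of the levels $2m$. A site that
leaves one of these sets can therefore not be replaced by another, and such terms have
been averaged away. On these vectors our operator of cost 1 equals
\begin{eqnarray}
\fl\sum_{s\ne s'\in Z}J_{ss'}\sigma_s^\dag\sigma_{s'}
+\sum_{s\in Y,\,s'\in Z}\bigl(J_{ss'}a_s^\dag\sigma_{s'}+\hc\bigr)
+\sum_{s\in Z}J_{ss}\nu_s+H_Y,\label{win}\\
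\sigma=\sum_{m=1}^d\sqrt{\lambda+m}\,\kb{m-1}{m},\qquad
\nu=\sum_{m=0}^M\iota(m)\kb{m}{m}.\nonumber
\end{eqnarray}
Divide by $\lambda$ and let $\lambda\to\infty$. Since $M$ is arbitrary, the operator
\begin{eqnarray}
B_d=\sum_{s\ne s'\in Z}J_{ss'}S_s^\dag S_{s'}+\sum_{s\in Z}J_{ss}\Pi_s
\end{eqnarray}
is free, where $S=\sum_{m=1}^d\kb{m-1}{m}$ and $\Pi$ projects onto the levels up to $d$.
It is bounded and conserves the photon number, so it is reversible by (c).

For $d=0$, local conjugations and linear combinations give (\ref{R2}). For $d=3$,
conjugate by phases $\theta_0,\dots,\theta_3$ on the four lowest levels of all lit sites.
The only terms of $B_3$ with the phase $\theta_1-\theta_0+\theta_2-\theta_3$ are
$J_{ss'}\kb{1}{0}_s\kb{2}{3}_{s'}$. Taking this Fourier component and permuting levels
gives (\ref{R3}).

For $d=1$, the first sum in (\ref{win}) is $(\lambda+1)(B_1-\sum J_{ss}\Pi_s)$. It can be
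subtracted, together with the third sum. Division by $\sqrt{\lambda+1}$ shows that
(\ref{R4}) is free for $z=1$, $m'=0$, $m=1$. A phase on level 1 changes the phase of $z$,
and permutations change the levels, so (\ref{R4}) is reversible. Subtracting it from
(\ref{win}) leaves $H_Y$, which proves the claim.

\medskip
In the third step we prove (\ref{goal}) for \emph{resolved} banks. By this we mean that,
in every member, each profile is zero or a basis vector $e_j$, and each site is pumped by
exactly one profile. We call the index of that profile the \emph{name} of the site. All
sites are lit. Since $v_i\in V$, the sites named $i$ form a union of cells, and no change
of phases is needed in (\ref{cell}). Write $X_i$ for the sum of $X_s$ over these sites.
Let $J_{ik}(\omega)$ and $\chi_i(\omega)$ be the parameters of $\omega$ at the sites with
the indicated names, or zero if a name is absent. Functions of $\omega$ act as scalars on
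each member.

By (d), the complex span $\mathfrak g$ of the reversible elements of $\mathcal A$ is a
Lie algebra. By (\ref{R1}) it contains $X_i$ and $\chi_iX_i$ for all finite matrices $X$.
Commutators with diagonal operators $X_i$ restrict the sums (\ref{R2}) and (\ref{R3}) to
chosen names. Levels can then be permuted separately for each name. So $\mathfrak g$ also
contains
\begin{eqnarray}
\fl J_{ii}\kb{m}{q}_i,\qquad J_{ik}\kb{m}{q}_i\kb{m'}{q'}_k
\qquad(i\ne k,\ m\ne q,\ m'\ne q').\label{gen}
\end{eqnarray}

For a set $I$ of names, let $\cF_I$ be the space of functions $\Phi(\omega)$ such that
\begin{eqnarray}
\Phi\prod_{i\in I}\kb{m_i}{n_i}_i\in\mathfrak g\qquad
\mbox{whenever all }m_i\ne n_i .\label{F}
\end{eqnarray}
Then $1\in\cF_{\{i\}}$. If $\Phi\in\cF_I$ and $i\in I$, then $\chi_i\Phi\in\cF_I$ and
$J_{ik}\Phi\in\cF_{I\cup\{k\}}$ for every $k$. To see this, choose
$q\notin\{m_i,n_i\}$ and replace the factor $\kb{m_i}{n_i}_i$ in (\ref{F}) by
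$\kb{q}{n_i}_i$. Take the commutator with $\chi_i\kb{m_i}{q}_i$, or with an operator
(\ref{gen}) whose factor on $i$ is $\kb{m_i}{q}_i$. If $k\in I\setminus\{i\}$, split the
factor on $k$ in the same way. One order of multiplication gives the required operator.
The other vanishes because $\langle n_i|m_i\rangle=0$.

Fix a member $\omega_0$ and let $I$ be its set of names. Let $\Gamma$ be the class of
members that have the same values of $J_{ik}$ and $\chi_i$ for all $i,k\in I$. They have
the same names, and matching the names gives isomorphisms between them. A compatible
unitary therefore acts as one operator $U_0$ throughout $\Gamma$. Following a spanning
tree of $\omega_0$ produces a product of couplings in $\cF_I$ that is a nonzero constant
on $\Gamma$. As $\Omega$ is finite, some polynomial in the $J_{ik}$ and $\chi_i$ equals
the indicator $1_\Gamma$. Multiplying by it shows that $1_\Gamma\in\cF_I$.

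Let $E$ be spanned by the Fock states with all levels below $d$, and $E'$ by those with
all levels in $d,\dots,2d-1$. By (\ref{F}), $1_\Gamma A\in\mathfrak g$ for every operator
$A:E\to E'$, extended by zero. Hence $\exp[\pm\frac\pi2 1_\Gamma(A-A^\dag)]\in\cR$. If
$A$ maps $E$ unitarily onto $E'$, the upper sign acts on $\Gamma$ as $A$ on $E$, and the
lower sign acts as $A^\dag$ on $E'$. A product of two such operators, with different $A$,
realizes any unitary of $E$.

Write $U_0=e^{iB}$ with $B$ bounded and Hermitian, and realize $\exp(iP_EBP_E)$ on $E$,
where $P_E$ projects onto $E$. As $d\to\infty$ the resulting elements of $\cR$ converge
strongly to $U_0$ on $\Gamma$, and they equal the identity on the other members. The
product over all classes proves (\ref{goal}) for resolved banks.

\medskip
In the fourth step we turn to an arbitrary bank $\Omega$, with phases chosen as in
(\ref{cell}). For an integer $\Lambda\ge N$ define a \emph{labelled bank}
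$\Omega_\Lambda$. Its members are the pairs $(\omega,\ell)$, where $\ell$ assigns
distinct labels from $\{1,\dots,\Lambda\}$ to the lit sites of $\omega$. They have the
same $J$ and $\chi$ as $\omega$. There is one pump for each cell $c$ and label $l$. Its
profile is $e_j$ if the site $(\omega,j)$ lies in $c$ and has label $l$, and is zero if
there is no such site. We claim that
\begin{eqnarray}
\mbox{if (\ref{goal}) holds for every }\Omega_\Lambda,\mbox{ it holds for }\Omega.
\label{red}
\end{eqnarray}

We first simulate $\Omega_\Lambda$ inside $\Omega$. Identify the levels of each lit site
with pairs $(l,m)$, where $1\le l\le\Lambda$ and $m\ge0$, and put
\begin{eqnarray}
\tilde a=\sum_{l,m}\sqrt m\,\kb{l,m-1}{l,m}.
\end{eqnarray}
The subspace in which the lit sites have distinct labels is then the Hilbert space of
$\Omega_\Lambda$. Let $P_{\rm d}$ project onto it.

Form $\tilde H_0$ from $H_0$ by replacing $a_s$ with $\tilde a_s$ on the lit sites and
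deleting the hopping between lit sites of equal label. Each remaining hopping term
between lit sites involves four distinct levels. So $\tilde H_0-H_Y$ is a pointwise limit
of sums of the operators (\ref{R1}) and (\ref{R2})--(\ref{R4}), and $\tilde H_0$ has
cost 1. The pump $(c,l)$ is represented by $\sum_{s\in c}X_s$, where $X$ is the
restriction of $f\tilde a^\dag+\bar f\tilde a$ to the label $l$. It is reversible by
(\ref{R1}) and (a).

The total Hamiltonian conserves the labels and has the form (\ref{H}) for each assignment
of labels. It is therefore essentially self-adjoint on $\cD$. By (b), each propagator of
$\Omega_\Lambda$ of duration at most $\tau$ is the restriction of an element of
$\cR_{2\tau}$ of $\Omega$.

Now let $U$ be compatible for $\Omega$. An isomorphism between members of
$\Omega_\Lambda$ preserves the indicator vectors of the cells. The original profiles are
linear combinations of these vectors, so it is also an isomorphism in $\Omega$. Hence
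$\tilde U_{(\omega,\ell)}=U_\omega$ defines a compatible unitary for $\Omega_\Lambda$.

Let $\cE$ be the isometry that acts on every lit site by
\begin{eqnarray}
\ket{m}\mapsto\Lambda^{-1/2}\sum_{l=1}^\Lambda\ket{l,m}.
\end{eqnarray}
Two given sites receive the same label with probability $1/\Lambda$. For a unit vector
$\psi$ we therefore have
\begin{eqnarray}
\|(1-P_{\rm d})\cE\psi\|\le N\Lambda^{-1/2},\qquad
\tilde UP_{\rm d}\cE\psi=P_{\rm d}\cE U\psi .\label{enc}
\end{eqnarray}

Take finitely many unit vectors $\psi\in\cD$, and for each a vector $\varphi\in\cD$ with
$\|\varphi-U\psi\|\le\eta$. By (\ref{R1}) there is a unitary $W$, with
$W,W^\dag\in\cR$, that agrees with $\cE$ on all the $\psi$ and $\varphi$. By the
hypothesis of (\ref{red}) and the simulation, some $U_1\in\cR_{2\tau}$ is within $\eta$
of $\tilde U$ on the vectors $P_{\rm d}\cE\psi$. Then (\ref{enc}) gives
\begin{eqnarray}
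\|W^\dag U_1W\psi-U\psi\|\le3\eta+2N\Lambda^{-1/2}.
\end{eqnarray}
Since $W^\dag U_1W\in\cR_{3\tau}$, and $\eta$, $\Lambda$ and $\tau$ are arbitrary,
$U\in\cR$. This proves (\ref{red}).

To finish, call a site \emph{addressed} if some profile acts, within that member, on this
site only. Let $k(\Omega)$ be the smallest number of addressed sites in a member. Every
member has a lit site. Addressed sites are lit, and by (\ref{JV}) so are their
neighbours. The addressed sites of $\Omega_\Lambda$ are exactly the lit sites of
$\Omega$. Connectivity therefore gives $k(\Omega_\Lambda)>k(\Omega)$ when $k(\Omega)<N$.
When $k(\Omega)=N$, the bank $\Omega_\Lambda$ is resolved. Downward induction on $k$,
using (\ref{red}) and the third step, proves (\ref{goal}) and hence (ii).

For (iii), replace every $\cR_\tau$ by the closure $\cR^b$ of the propagators with
$|f_r|\le b$ and any duration. Rules (a)--(c) remain valid. Now $H_0$ is free, and it is
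reversible by (c) because it conserves the photon number. Subtracting it shows that
$L(zv_r)$ is free for $|z|\le b$, and by scaling for all $z$. So (\ref{H}) is free for
arbitrary constant envelopes, and by (b) all its propagators lie in $\cR^b$. Thus (ii)
implies (iii), and the theorem is proved.

\medskip
We now apply the theorem to state generation. The vacuum is fixed by $G$, and a unitary
commuting with $G$ can carry it to any other fixed unit vector. For a normalized target
$\phi$, the best fidelity obtainable from the vacuum is therefore
\begin{eqnarray}
\sup|\langle\phi|\Psi(t)\rangle|^2
=\frac{1}{|G|}\sum_{g\in G}\langle\phi|\hat g|\phi\rangle .\label{fid}
\end{eqnarray}
The supremum is unchanged if the duration is restricted to any $T>0$, or if instead the
amplitude is restricted to any $b>0$.

Suppose that the couplings $J_{jk}$, $j\ne k$, are nonnegative and that there is one pump
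with a nonnegative profile $v$. For large $\mu$ the vector $(\mu+J)^Nv$ has strictly
positive entries. Every symmetry fixes it, and so is a permutation without phases. The
same follows for nonpositive couplings from $(\mu-J)^Nv$. By (\ref{fid}), one pump on any
oscillator of such a coupler generates the $N$-qubit W state, the GHZ state and every
Dicke state with fidelity arbitrarily close to one.

The coupler of \cite{Said} has $N=3$, no detunings and
$J_{12}=J_{13}=J_{23}=\epsilon\ne0$. Let only the first oscillator be pumped. A nontrivial
symmetry must exchange the other two. This requires $\chi_2=\chi_3$. It also requires
real $\epsilon$, because the exchange conjugates the loop product
$J_{12}J_{23}J_{31}=|\epsilon|^2\epsilon$. When both conditions hold, $G$ consists of the
identity and the plain exchange, which fixes $\ket{W}$ and $\ket{GHZ}$. Otherwise $G$ is
trivial, and every three-mode state and every three-mode unitary can be approximated. In
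all cases the W state is obtained from the vacuum, whatever the ratios $\chi_j/\epsilon$.

For equal Kerr constants, real $\epsilon$ and the uniform profile $v=(1,1,1)$ used in
\cite{Said}, $G$ is the full permutation group. The three-qubit states that can be
generated are then exactly the permutation-symmetric ones. The profile $v=(1,-1,0)$
behaves differently. Its nontrivial symmetry is
$(a_1,a_2,a_3)\to-(a_2,a_1,a_3)$, which changes the sign of $\ket{W}$, so the W fidelity
is zero for every pulse. The state $\ket{002}$ is invariant and can be generated,
although the third oscillator would receive no light at all in a linear coupler.

In conclusion, a connected Kerr coupler with one classical pump generates precisely the
states, and implements precisely the operations, that its symmetries allow. Neither an
input photon nor a strong nonlinearity is needed for the W state. The result concerns the
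lossless model and gives no rate of convergence. Duration and amplitude cannot both be
small, since the mean photon number obeys
$d\langle n\rangle/dt\le2\|\sum_rf_rv_r\|\sqrt{\langle n\rangle}$. Our pulses also pass
through highly excited states, where damping would matter. The pump energy needed for a
given fidelity, with or without damping, is not determined here.

\end{document}
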